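\documentclass{article}

\usepackage[cm]{fullpage}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, enumitem}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}
\algrenewcommand{\algorithmiccomment}[1]{\hfill[{\textit{#1}}]}

\newcommand{\M}{\mathscr{M}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\R}{\mathscr{R}}
\renewcommand{\L}{\mathscr{L}}
\newcommand{\set}[2]{\{#1:#2\}}
\newcommand{\genset}[1]{\langle#1\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title{Computing a minimum generating set of a finite semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The \textit{rank} of a semigroup is the least size of a generating set. Given
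  a multiplication table, finding a generating set of least size takes
  polynomial time for groups, by a theorem of Lucchini and Thakkar, and is
  NP-hard for arbitrary binary operations. We settle the case of semigroups: a
  generating set of least size for any finite semigroup can be found in
  deterministic polynomial time. The same holds for generation modulo a given
  subset, and for generation by idempotents.

  The algorithm has two parts. The first generates a finite group using
  conjugates of prescribed subgroups and as few further elements as possible.
  The second reduces the problem for a semigroup to the first part, and to
  making certain digraphs strongly connected. These digraphs are labelled
  versions of the graphs that Donoven, Mitchell, and Wilson used to compute
  maximal subsemigroups. The reduction also gives a formula for the rank of
  every finite semigroup, and a minimax theorem for the idempotent rank.
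\end{abstract}

\section{Introduction}

A subset $X$ of a semigroup $S$ is a \textit{generating set} if the subsemigroup
$\genset{X}$ of all products of elements of $X$ equals $S$. The least size of a
generating set is the \textit{rank} of $S$. More generally, if $A\subseteq S$,
then the \textit{relative rank} $\rank(S:A)$ is the least size of a set $X$ such
that $\genset{A\cup X}=S$. If $S$ is generated by its idempotents, then the least
size of a generating set of idempotents is the \textit{idempotent rank} of $S$.
All semigroups in this paper are finite, and the empty set counts as a
subsemigroup.

These numbers have been determined for many families of semigroups; see, for
instance,~\cite{EG, Gray08, HM} and the references there. The closest general
results concern Rees 0-matrix semigroups. Following work of
Ru\v{s}kuc~\cite{Ruskuc} and of Gray and Ru\v{s}kuc~\cite{GR},
Gray~\cite{Gray14} gave a formula for the rank of any such semigroup over a
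group. Two things separate this formula from an efficient algorithm for all
semigroups. It involves a minimum over all ways of conjugating a list of
subgroups. Moreover, when applied to the principal factors of a semigroup, it
gives only an upper bound for the rank, because it ignores the elements lying
above each factor.

The \textit{minimum generating set problem} asks for a generating set of least
size, given a multiplication table. It was studied for quasigroups by
Papadimitriou and Yannakakis~\cite{PY}. A group or quasigroup of order $n$ has
$O(\log n)$ generators, and so exhaustive search takes time $n^{O(\log n)}$.
Lucchini and Thakkar~\cite{LT} found a polynomial-time algorithm for groups.
Collins, Grochow, Levet, and Wei{\ss}~\cite{CGLW} showed that the decision
problem is NP-complete for commutative magmas, leaving open the case of
semigroups. A semigroup of order $n$ can have rank $n$, and to our knowledge
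nothing better than membership of NP was known in this case. We prove the
following.

\begin{thm}\label{thm-main}
  There is a deterministic polynomial-time algorithm which, given the
  multiplication table of a semigroup $S$ and a subset $A$ of $S$, returns a set
  $X$ of least size such that $\genset{A\cup X}=S$.
\end{thm}

\begin{thm}\label{thm-idem}
  Let $S$ be a semigroup generated by its idempotents. The idempotent rank of
  $S$ equals the largest size of a family of maximal subsemigroups of $S$ such
  that no idempotent lies outside two of them. A generating set of idempotents
  of this size can be found from the multiplication table in polynomial time.
\end{thm}

A set generates $S$ exactly when it is contained in no maximal subsemigroup, and
our approach comes from the algorithm of Donoven, Mitchell, and
Wilson~\cite{DMW} for maximal subsemigroups, which builds on the work of Graham,
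Graham, and Rhodes~\cite{GGR}. In~\cite{DMW} each $\J$-class is treated
separately. The maximal subsemigroups arising from a regular $\J$-class are
described either by sets of vertices in four graphs, or, after Graham's
normalization~\cite{Graham}, by a maximal subgroup and a coset for each
connected component. We cannot afford to list them: the Brandt semigroup of
order $m^2+1$ over the trivial group has $2^m-2$ maximal subsemigroups when
$m\geq 2$. Instead we merge the four graphs into one digraph, with arcs labelled
by group elements. Escaping every maximal subsemigroup of the first kind then
means making this digraph strongly connected. Escaping those of the second kind
is a problem about conjugates of subgroups.

The rest of this section fixes notation and states the results that we quote.
The problem about groups is solved in Section~\ref{section-groups}. The
reduction to it, the formula for the rank (Theorem~\ref{thm-formula}), and the
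proof of Theorem~\ref{thm-idem} are in Section~\ref{section-arbitrary}. The
running time is bounded in Section~\ref{section-complexity}.

We refer to~\cite{Howie} for Green's relations $\L$, $\R$, and $\J$. The
$\J$-class of $x$ is written $J_x$, and $J_x\leq J_y$ means that
$x\in S^1yS^1$. A $\J$-class is \textit{regular} if it contains an idempotent.
The following facts are standard.

\begin{lem}[see~\cite{Howie}]\label{lem-green}
  Let $J$ be a $\J$-class of a finite semigroup $S$.
  \begin{enumerate}[label=\emph{(\roman*)}]
    \item If $x,xs\in J$, then $xs\,\R\,x$; if $x,sx\in J$, then $sx\,\L\,x$.
    \item If $x,y,xy\in J$, then $J$ is regular.
    \item If $J$ is regular, then its principal factor is a Rees 0-matrix
      semigroup $\M^0[I,G,\Lambda;P]$ over a group $G$, with a non-zero entry
      in every row and column of $P$. That is, $J$ can be identified with
      $I\times G\times\Lambda$ so that $I$ indexes the $\R$-classes, $\Lambda$
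      indexes the $\L$-classes, and $(i,g,\lambda)(j,h,\mu)$ equals
      $(i,gp_{\lambda,j}h,\mu)$ if $p_{\lambda,j}\neq0$ and lies outside $J$
      otherwise.
  \end{enumerate}
\end{lem}

Our digraphs may have loops and parallel arcs. A \textit{walk} follows arcs
forwards, while an \textit{undirected walk} may also follow them backwards. The
\textit{weak components} of a digraph are the connected components of its
underlying graph. A strongly connected component is a \textit{source} if no arc
enters it, and a \textit{sink} if no arc leaves it; it may be both. If $U$ is a
non-empty proper set of vertices that no arc leaves, then the set of arcs
entering $U$ is a \textit{directed cut}.

\begin{prop}[Eswaran and Tarjan~\cite{ET}; see also~\cite{Raghavan}]
  \label{prop-ET}
  A digraph with $\alpha$ sources and $\omega$ sinks can be made strongly
  connected by adding at most $\max\{\alpha,\omega\}$ arcs, and such arcs can be
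  found in polynomial time.
\end{prop}

\begin{prop}[Lucchesi and Younger~\cite{LY}, Frank~\cite{Frank}; see Chapter 55
  in~\cite{Schrijver}]\label{prop-LY}
  Give each arc of a weakly connected digraph a non-negative integer cost. The
  least cost of a set of arcs meeting every directed cut equals the greatest
  length of a list of directed cuts in which the number of cuts containing each
  arc is at most its cost. A set of least cost can be found in polynomial time.
\end{prop}

In a group we write $H^g=g^{-1}Hg$. A \textit{supplement} to a normal subgroup
$N$ of $G$ is a subgroup $K$ with $KN=G$. We identify a non-abelian simple group
with its group of inner automorphisms. The classification of finite simple
groups enters only through the next proposition.

\begin{prop}\label{prop-simple}
  Let $T$ be a finite non-abelian simple group, and let $T\leq L\leq\Aut(T)$.
  \begin{enumerate}[label=\emph{(\roman*)}]
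    \item If $L/T$ is generated by two elements, then so is $L$~\cite{DL}. In
      particular $|\Aut(T)|\leq|T|^2$.
    \item If $L/T$ is cyclic and $1\neq h\in L$, then $L=\genset{h,y}$ for some
      $y\in L$~\cite{BGH}.
    \item $\Aut(T)/T$ is soluble of derived length at most
      $3$~\cite[Section 2.5, and Chapter 5]{GLS}.
    \item $T$ has at most $|T|^{1/2}$ conjugacy classes~\cite{FG}.
  \end{enumerate}
\end{prop}

\section{Generating a group with conjugates of subgroups}\label{section-groups}

Throughout this section $G$ is a finite group and $H_1,\ldots,H_c$ are subgroups
of $G$. For $d\geq1$, a \textit{configuration} is a tuple
$z=(g_1,\ldots,g_c;x_1,\ldots,x_d)$ of elements of $G$. We set
$$K(z)=\genset{H_1^{g_1},\ldots,H_c^{g_c},x_1,\ldots,x_d},$$
and call $z$ \textit{generating} if $K(z)=G$. We denote by
$\sigma(G;H_1,\ldots,H_c)$ the least \textit{positive} integer $d$ for which
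there is a generating configuration.

\begin{thm}\label{thm-groups}
  Given the multiplication table of $G$ and the subgroups $H_1,\ldots,H_c$, the
  number $d=\sigma(G;H_1,\ldots,H_c)$, and a generating configuration for this
  $d$, can be found in polynomial time.
\end{thm}

The case $c=0$ is the theorem of Lucchini and Thakkar~\cite{LT}, and, as they
do, we lift a solution along a chief series. The main new difficulty arises at a
non-abelian chief factor when $d=1$, since the conjugating elements must then do
the work of a second generator.

\subsection{Lifting through a normal subgroup}

If $N$ is a normal subgroup of $G$, then the \textit{fibre} of a configuration
$z$ consists of the configurations whose entries agree with those of $z$ modulo
$N$. The counting proof of Gasch\"utz's Lemma~\cite{Gaschutz}, which is the case
$c=0$ below, extends to configurations.

\begin{lem}\label{lem-gaschutz}
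  Suppose that $G$ has a generating configuration for a given $d$. If $z$ is any
  configuration for this $d$ with $K(z)N=G$, then the fibre of $z$ contains a
  generating configuration.
\end{lem}
\begin{proof}
  Let $K$ be a supplement to $N$. Each coset $Nx_j$ contains $|K\cap N|$
  elements of $K$. Each coset $g_iN$ equals $Ny$ for some $y\in K$, and
  $H_i^{ny}\leq K$ if and only if $H_i^n\leq K$. So the number of $z'$ in the
  fibre of $z$ with $K(z')\leq K$ is
  $$|K\cap N|^d\prod_{i=1}^c|\set{n\in N}{H_i^n\leq K}|,$$
  which does not depend on $z$. Every $K(z')$ is a supplement. Hence, by
  induction on $|K|$, the number of $z'$ in the fibre with $K(z')=K$ is the same
  for all $z$ satisfying $K(z)N=G$. When $K=G$ this number is positive for some
  $z$, and so for all.
\end{proof}

In the next two subsections, $N$ is a minimal normal subgroup of $G$, and $z$
satisfies $K(z)N=G$. We must decide whether the fibre of $z$ contains a
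generating configuration. Renaming $H_i^{g_i}$ as $H_i$, we may assume that
every $g_i$ is $1$. We call $x_1,\ldots,x_d,H_1,\ldots,H_c$ the
\textit{coordinates} of $z$. To \textit{adjust} a coordinate is to replace $x_j$
by $nx_j$, or $H_i$ by $H_i^n$, for some $n\in N$.

\subsection{Abelian minimal normal subgroups}

\begin{prop}\label{prop-abelian}
  If $N$ is abelian and the fibre of $z$ contains a generating configuration,
  then one is obtained from $z$ by adjusting at most one coordinate.
\end{prop}
\begin{proof}
  Suppose that $z$ is not generating. If $K$ is a supplement, then $K\cap N$ is
  normal in $G$, and so either $K=G$ or $K\cap N=1$.

  Let $F$ be the free product of $H_1,\ldots,H_c$ and a free group on
  $\xi_1,\ldots,\xi_d$. For $\nu=(n_1,\ldots,n_c;m_1,\ldots,m_d)\in N^{c+d}$,
  define a homomorphism $\theta_\nu:F\to G$ by $h\mapsto h^{n_i}$ for $h\in H_i$
  and $\xi_j\mapsto m_jx_j$. The $\theta_\nu$ all induce the same homomorphism
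  $F\to G/N$; let $Q$ be its kernel. Then $\theta_\nu$ is onto if and only if
  $\theta_\nu(Q)\neq1$. In particular, $\theta_1(Q)=1$.

  For $w\in F$, put $\delta_w(\nu)=\theta_\nu(w)\theta_1(w)^{-1}\in N$. Since
  $N$ is abelian, $\delta_w:N^{c+d}\to N$ is a homomorphism when $w\in H_i$ or
  $w=\xi_j^{\pm1}$. The identity
  $$\delta_{ww'}(\nu)=\delta_w(\nu)\cdot\theta_1(w)\delta_{w'}(\nu)
  \theta_1(w)^{-1}$$
  shows that the same holds for every $w$. The tuples $\nu$ for which
  $\theta_\nu$ is not onto therefore form the subgroup
  $\bigcap_{w\in Q}\ker\delta_w$. By assumption this subgroup is proper, and so
  it omits a tuple with only one non-identity entry.
\end{proof}

\subsection{Non-abelian minimal normal subgroups}

Suppose now that $N=T_1\times\cdots\times T_k$, where the factors $T_j$ are
isomorphic to the non-abelian simple group $T=T_1$. Every supplement to $N$
permutes the factors transitively. Let $B=N_G(T_1)$, and let
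$\pi:B\to\Aut(T)$ be the action by conjugation. We call a supplement $K$
\textit{full} if $T\leq\pi(K\cap B)$.

We will show that nine coordinates suffice to make $K(z)$ full, that there are
few proper full supplements, and that other coordinates can be used to avoid all
of them.

\begin{lem}\label{lem-almost-simple}
  \begin{enumerate}[label=\emph{(\roman*)}]
    \item If $y_1,y_2\in\Aut(T)$, then $T\leq\genset{t_1y_1,t_2y_2}$ for some
      $t_1,t_2\in T$.
    \item If $y\in\Aut(T)$ and $a_1,\ldots,a_8\in\Aut(T)\setminus\{1\}$, then
      $T\leq\genset{a_1^{t_1},\ldots,a_8^{t_8},ty}$ for some
      $t_1,\ldots,t_8,t\in T$.
  \end{enumerate}
\end{lem}
\begin{proof}
  (i) Apply Proposition~\ref{prop-simple}(i) and Gasch\"utz's Lemma to
  $\genset{T,y_1,y_2}$.

  (ii) If $a,b\in\Aut(T)$ are non-trivial, then $[a,b^t]\neq1$ for some
  $t\in T$, since otherwise $a$ would centralize $[b,T]=T$. Using this on four
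  pairs, then on two pairs of commutators, and then once more, we find
  $t_1,\ldots,t_8\in T$ such that $\genset{a_1^{t_1},\ldots,a_8^{t_8}}$ contains
  an element $h\neq1$ of the third derived subgroup of $\Aut(T)$. By
  Proposition~\ref{prop-simple}(iii), $h\in T$. By
  Proposition~\ref{prop-simple}(ii), $\genset{T,y}=\genset{h,y'}$ for some $y'$.
  The cyclic group $\genset{y'}$ maps onto $\genset{T,y}/T$, and so it has a
  generator in the coset $Ty$.
\end{proof}

List the coordinates of $z$ with $x_1,\ldots,x_d$ first, followed by those $H_i$
that do not centralize $N$. The other $H_i$ are unaffected by adjustment, and
are not listed. The \textit{weight} of $x_j$ is $|N|$, and the weight of $H_i$
is $|N:C_N(H_i)|$. Weights are unchanged by adjustment. A coordinate of weight
$w$ can be adjusted in at most $w$ different ways.

The next proof chooses Schreier generators one simple factor at a time, as in
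the work of Lucchini and Menegazzo~\cite{LM}.

\begin{lem}\label{lem-nine}
  If the list has at least nine coordinates, then the first nine can be adjusted
  so that $K(z)$ becomes full.
\end{lem}
\begin{proof}
  Let $e=\min\{d,2\}$, let $K_0$ be generated by all the $H_i$ and by the $x_j$
  with $j>e$, and let $o$ be the number of orbits of $K_0$ on the factors. Form
  a digraph whose vertices are the factors, with an arc from $T_j$ to $T_j^y$
  for each $j$ and each $y\in K_0$. Add a further arc from $T_j$ to $T_j^{x_l}$
  for each $j$ and each $l\leq e$, and call these $ek$ arcs \textit{free}. The
  digraph is weakly connected.

  Each arc carries the isomorphism between its ends induced by conjugation.
  Composing these isomorphisms, or their inverses, along a closed undirected
  walk at $T_1$ gives an element of $\pi(K(z)\cap B)$. Adjusting $x_l$ by
  $n\in T_j$ precedes the isomorphism on the free arc of $x_l$ at $T_j$ with
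  conjugation by $n$, and changes no other arc.

  Choose a spanning tree with exactly $o-1$ free arcs. Each of the other
  $ek-o+1$ free arcs forms, with the tree, a closed undirected walk at $T_1$,
  and so gives an element of $\pi(K(z)\cap B)$. By adjusting these arcs, we can
  move these elements independently to any elements of their cosets of $T$ in
  $\Aut(T)$. If $ek-o+1\geq2$, then Lemma~\ref{lem-almost-simple}(i) completes
  the proof.

  Otherwise $d=1$ and $o=k$, so that every $H_i$ normalizes every factor and the
  tree consists of free arcs. The one remaining free arc gives an element $y$
  that can be moved within $Ty$. Let $H_1,\ldots,H_8$ be the listed coordinates
  following $x_1$. For each $i\leq8$, some $h_i\in H_i$ acts non-trivially on
  some factor $T_{j(i)}$. The loop of $h_i$ at $T_{j(i)}$ gives, with the tree,
  a non-trivial element $a_i$ of $\pi(K(z)\cap B)$. Adjusting $H_i$ by elements
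  of $T_{j(i)}$ replaces $a_i$ by any of its $T$-conjugates, without affecting
  $y$ or the other $a_{i'}$. Now apply Lemma~\ref{lem-almost-simple}(ii).
\end{proof}

By Scott's Lemma~\cite{Scott}, a subgroup $D$ of $N$ that projects onto every
factor determines a partition of the factors into \textit{blocks}. The group $D$
is the direct product of its projections to the blocks, and each of these
projects isomorphically to every factor in its block. Such a subgroup is
self-normalizing in $N$. We call $D$ \textit{diagonal} if the partition is
$G$-invariant and the blocks have size $b\geq2$. The two cases in the next lemma
are familiar from the work of Aschbacher and Scott~\cite{AS}.

\begin{lem}\label{lem-few}
  If $K\neq G$ is a full supplement, then either $K\cap N=1$, or $D=K\cap N$ is
  diagonal and $K=N_G(D)$. There are at most $|G|^4$ proper full supplements.
\end{lem}
\begin{proof}
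  The projection of $D=K\cap N$ to $T_1$ is invariant under $\pi(K\cap B)$, and
  so it is $1$ or $T_1$. Since $K$ is transitive on the factors, either $D=1$ or
  $D$ projects onto every factor. In the second case the partition is invariant
  under $KN=G$, and $b\geq2$ because $K\neq G$. Also $N_G(D)=KN_N(D)=K$. The
  partition is determined by the block containing $T_1$, and so the second case
  accounts for at most $2^k|\Aut(T)|^k\leq|N|^3$ subgroups.

  Suppose that $D=1$, and write $\gamma_K$ for the element of $K$ in the coset
  $\gamma\in G/N$. Fix $u_j\in G/N$ taking $T_1$ to $T_j$, for each $j$. Let
  $\psi_j:T_1\to T_j$ be conjugation by $(u_j)_K$, and let
  $\phi:B/N\to\Aut(T)$ be the homomorphism $\gamma\mapsto\pi(\gamma_K)$. If
  $\gamma$ takes $T_j$ to $T_l$, then $\gamma_K$ acts on $T_j$ as
  $\psi_j^{-1}$, followed by $\phi(u_j\gamma u_l^{-1})$, followed by $\psi_l$.
  Since $Z(N)=1$, an element of the coset $\gamma$ is determined by its action
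  on $N$. Hence $\phi,\psi_1,\ldots,\psi_k$ determine $K$.

  There are at most $|T|$ possibilities for each $\psi_j$. Since $K$ is full,
  $\phi^{-1}(T)/\ker\phi$ is a chief factor of $B/N$ with centralizer
  $\ker\phi$. By the Jordan--H\"older Theorem there are at most $\log_2|G|$
  possibilities for $\ker\phi$. Given the kernel, $\phi$ is determined by an
  isomorphism from the socle of $(B/N)/\ker\phi$ to $T$, and there are at most
  $|T|^2$ of these. So the first case accounts for at most $|N|^3\log_2|G|$
  subgroups, and the total is at most $|G|^3(1+\log_2|G|)\leq|G|^4$.
\end{proof}

\begin{lem}\label{lem-prob}
  Let $K\neq G$ be a full supplement. If a coordinate of weight $w$ is adjusted
  by a uniformly random element $n\in N$, then the probability that it lies in
  $K$ is at most $w^{-1/8}$.
\end{lem}
\begin{proof}
  For an element $x_j$, the probability is $|K\cap N|/|N|\leq|N|^{-1/2}$.
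  Consider a subgroup $H$. We may assume that some $N$-conjugate of $H$ lies in
  $K$, and hence that $H\leq K$. If $K\cap N=1$ and $H^n\leq K$, then
  $h^{-1}h^n\in K\cap N=1$ for all $h\in H$, and so the probability is $w^{-1}$.

  Otherwise $K=N_G(D)$ with $D$ diagonal. The probability is then the proportion
  of the $N$-conjugates of $D$ that $H$ normalizes. Equivalently, it is the
  proportion $f$ of the cosets $Dn$ in $N$ that are fixed by $H$ acting by
  conjugation. Both $f$ and $w=|N:C_N(H)|$ are products over the orbits of $H$
  on the blocks. We may therefore replace $N$ and $D$ by their projections to
  one orbit, consisting of $\ell$ blocks of size $b$. Note that $w\leq|N|$.

  If $\ell\geq2$, then a fixed coset is determined by its component in one
  block, and so $f\leq|T|^{-(b-1)(\ell-1)}\leq|N|^{-1/4}$.

  Suppose that $\ell=1$. Identify $N$ with $T^b$ so that
  $D=\set{(t,\ldots,t)}{t\in T}$. Each $h\in H$ permutes the positions and
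  applies one automorphism of $T$ to all the entries. For any chosen position,
  each of the $|T|^{b-1}$ cosets has a unique representative with entry $1$
  there.

  \textbf{Case 1: $H$ fixes a position, say the first.} The representatives with
  first entry $1$ form an $H$-invariant subgroup $N'$. A coset is fixed if and
  only if its representative is, and so $f=1/w'$, where $w'=|N':C_{N'}(H)|$.
  Now $w=w_1w'$, where $w_1=|T_1:C_{T_1}(H)|$. The orbit of the second position
  contributes to $w'$ a factor equal to $w_1$ if it is a singleton, and at least
  $|T|$ otherwise. Thus $w'\geq w_1$ and $f\leq w^{-1/2}$.

  \textbf{Case 2: $H$ fixes no position.} Then $H$ has at most $b/2$ orbits, and
  so some $h\in H$ fixes at most $b/2$ positions. Let $q\leq3b/4$ be the number
  of cycles of $h$ on the positions. If $h$ fixes a position, then, arguing as in
  Case 1, it fixes at most $|T|^{q-1}$ cosets, and
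  $f\leq|T|^{q-b}\leq|N|^{-1/4}$.

  If $h$ fixes no position, then $q\leq\lfloor b/2\rfloor$. The representative
  $n$ of a fixed coset with first entry $1$ satisfies $n^h=yn$ for some
  $y\in D$. It is determined by $y$ and by one entry in each cycle not containing
  the first position. Hence $f\leq|T|^{q-b+1}$, which is at most $|N|^{-1/4}$
  when $b\geq3$.

  Finally, suppose that $b=2$ and that $h$ swaps the positions and applies the
  automorphism $a$. The coset $D(1,t)$ is fixed by $h$ if and only if $t$
  belongs to $Z=\set{t\in T}{t^a=t^{-1}}$. If $s,t\in Z$ and $g=st$, then
  $g^a=(g^{-1})^s$. So each $g\in T$ arises from at most $|C_T(g)|$ pairs
  $(s,t)$, and by Proposition~\ref{prop-simple}(iv),
  $$|Z|^2\leq\sum_{g\in T}|C_T(g)|\leq|T|^{3/2}.$$
  Therefore $f\leq|T|^{-1/4}=|N|^{-1/8}$.
\end{proof}

\begin{prop}\label{prop-nonabelian}
  Let $\mathcal{P}$ be the shortest initial segment of the list of coordinates
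  whose weights have product greater than $|G|^{41}$, or the whole list if there
  is no such segment. If the fibre of $z$ contains a generating configuration,
  then one is obtained by adjusting only the coordinates in $\mathcal{P}$. There
  are at most $|G|^{42}$ such adjustments to try.
\end{prop}
\begin{proof}
  Every weight is at most $|G|$, which gives the last statement. If
  $\mathcal{P}$ is the whole list, then there is nothing more to prove.
  Otherwise, the coordinates of $\mathcal{P}$ after the ninth have weights with
  product greater than $|G|^{32}$. Adjust these independently at random. By
  Lemma~\ref{lem-prob}, a given proper full supplement contains all of them with
  probability less than $|G|^{-4}$. So, by Lemma~\ref{lem-few}, they can be
  adjusted so that no proper full supplement contains all of them. Having done
  so, use Lemma~\ref{lem-nine} to adjust the first nine coordinates. The
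  resulting subgroup is a full supplement that cannot be proper, and so it is
  $G$.
\end{proof}

Algorithm~\ref{alg-groups} combines these results. If it abandons a value of
$d$, then, by Propositions~\ref{prop-abelian} and~\ref{prop-nonabelian} and
Lemma~\ref{lem-gaschutz}, some quotient of $G$ has no generating configuration
for this $d$, and so neither does $G$. Its output is therefore correct. We bound
its running time in Section~\ref{section-complexity}.

\begin{algorithm}
  \caption{Generating a group with conjugates of subgroups}\label{alg-groups}
  \begin{algorithmic}[1]
    \item[\textbf{Input:}] a finite group $G$ and subgroups $H_1,\ldots,H_c$.
    \item[\textbf{Output:}] $\sigma(G;H_1,\ldots,H_c)$ and a generating
      configuration.
    \State find a chief series $G=N_0>N_1>\cdots>N_m=1$
    \For{$d=1,2,\ldots$}
      \State $z:=(1,\ldots,1)\in G^{c+d}$
      \For{$l=1,\ldots,m$}
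        \State search for an adjustment of $z$ by $N_{l-1}/N_l$ that generates
        $G/N_l$
        \Comment{Proposition~\ref{prop-abelian} or~\ref{prop-nonabelian}}
        \If{one is found}
          \State replace $z$ by a preimage of it in $G^{c+d}$
        \Else
          \State abandon this value of $d$
        \EndIf
      \EndFor
      \State \Return $d$ and $z$
    \EndFor
  \end{algorithmic}
\end{algorithm}

\section{Arbitrary semigroups}\label{section-arbitrary}

Fix a finite semigroup $S$ and a subset $A$ of $S$. For a $\J$-class $J$ of $S$,
let
$$S_{>J}=\set{s\in S}{J_s>J}\qquad\text{and}\qquad
W_J=\genset{S_{>J}\cup(A\cap J)}.$$
We say that a subset $Y$ of $J$ \textit{completes} $J$ if
$J\subseteq\genset{W_J\cup Y}$, and we denote the least size of such a subset by
$r(J)$. The following well-known observation allows the $\J$-classes to be
handled independently.

\begin{lem}\label{lem-local}
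  Let $X\subseteq S$. Then $\genset{A\cup X}=S$ if and only if $X\cap J$
  completes $J$ for every $\J$-class $J$. Hence $\rank(S:A)=\sum_Jr(J)$.
\end{lem}
\begin{proof}
  ($\Rightarrow$) Every factor of a product lying in $J$ belongs to
  $J\cup S_{>J}$.

  ($\Leftarrow$) If $\genset{A\cup X}$ contains $S_{>J}$, then it contains $W_J$
  and $X\cap J$, and hence $J$. The result follows by downward induction on the
  order of the $\J$-classes.
\end{proof}

\subsection{Non-regular $\J$-classes}

The next statement is a form of the description of the maximal subsemigroups
arising from a non-regular $\J$-class; see~\cite{GGR}
and~\cite[Section 3.1]{DMW}.

\begin{prop}\label{prop-nonregular}
  If $J$ is not regular, then any one element of $J$ completes $J$.
\end{prop}
\begin{proof}
  Let $x,y\in J$, and write $y=axb$ with $a,b\in S^1$. Then $ax,xb\in J$, and so
  $a,b\notin J$ by Lemma~\ref{lem-green}(ii). Thus each of $a$ and $b$ is $1$ or
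  belongs to $S_{>J}$.
\end{proof}

\subsection{Regular $\J$-classes}

Let $J=I\times G\times\Lambda$ be regular, as in Lemma~\ref{lem-green}(iii),
with $I\cap\Lambda=\varnothing$. Suppose that $s\in S$ and that
$(i_0,g_0,\lambda)s\in J$. By Lemma~\ref{lem-green}(i), this product is
$(i_0,g_0a,\mu)$ for some $a\in G$ and $\mu\in\Lambda$. Every $(i,g,\lambda)$ is
obtained by multiplying $(i_0,g_0,\lambda)$ on the left by an element of $J$,
and it follows that $(i,g,\lambda)s=(i,ga,\mu)$ for all $i$ and $g$. The dual
statement holds for multiplication by $s$ on the left.

We define $\Gamma_J$ to be the digraph with vertex set $I\cup\Lambda$ and the
following arcs, each labelled by an element of $G$:
\begin{enumerate}[label=(A\arabic*)]
  \item an arc $\lambda\to i$ labelled $p_{\lambda,i}$, whenever
    $p_{\lambda,i}\neq0$;
  \item an arc $\lambda\to\mu$ labelled $a$, whenever some $s\in S_{>J}$
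    satisfies $(i,g,\lambda)s=(i,ga,\mu)$ for all $i$ and $g$;
  \item an arc $j\to i$ labelled $a$, whenever some $s\in S_{>J}$ satisfies
    $s(i,g,\lambda)=(j,ag,\lambda)$ for all $g$ and $\lambda$;
  \item an arc $i\to\lambda$ labelled $g$, whenever $(i,g,\lambda)\in W_J$.
\end{enumerate}
The four types correspond, in order, to the graphs $\Delta$, $\Gamma_{\L}$,
$\Gamma_{\R}$, and $\Theta$ of~\cite[Section 3.3]{DMW}. The arcs of type (A1)
form the Graham--Houghton graph of $J$. In particular, every vertex in $\Lambda$
has an arc to $I$, and every vertex in $I$ has an arc from $\Lambda$.

For $Y\subseteq J$, let $\Gamma_J(Y)$ be obtained from $\Gamma_J$ by adding an
arc $i\to\lambda$ labelled $g$ for each $(i,g,\lambda)\in Y$. The \textit{label}
of an undirected walk is the product of the labels along it, where a label is
inverted if its arc is followed backwards.

\begin{lem}\label{lem-walk}
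  An element $(i,g,\lambda)$ belongs to $\genset{W_J\cup Y}$ if and only if
  $\Gamma_J(Y)$ has a walk from $i$ to $\lambda$ with label $g$.
\end{lem}
\begin{proof}
  ($\Rightarrow$) Write the element as a product of elements of
  $S_{>J}\cup(A\cap J)\cup Y$. If no factor lies in $J$, then an arc of type
  (A4) is the required walk. Otherwise, cut the product into consecutive pieces,
  each with exactly one factor in $J$. Any subproduct of consecutive factors
  that includes a factor in $J$ lies in $J$. So each piece is described by a
  walk consisting of arcs of type (A3), then one arc from $I$ to $\Lambda$, and
  then arcs of type (A2). These walks are joined by arcs of type (A1).

  ($\Leftarrow$) Deleting the arcs of type (A1) cuts the walk into pieces of the
  form just described. Each piece describes an element of
  $J\cap\genset{W_J\cup Y}$, and the product of these elements is
  $(i,g,\lambda)$.
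\end{proof}

The labels of the closed undirected walks at a vertex form a subgroup of $G$,
which we call the \textit{group} at that vertex. The groups at two vertices in
the same weak component are conjugate.

\begin{prop}\label{prop-criterion}
  A subset $Y$ completes $J$ if and only if $\Gamma_J(Y)$ is strongly connected
  and its group at some vertex is $G$.
\end{prop}
\begin{proof}
  ($\Rightarrow$) By Lemma~\ref{lem-walk}, there are walks with every label from
  each $i\in I$ to each $\lambda\in\Lambda$. Together with the arcs of type
  (A1), these give both conclusions.

  ($\Leftarrow$) Let $e$ be an arc from $u$ to $v$ with label $a$, and let $w$
  be a walk from $v$ to $u$, with label $b$ say. The walk $(we)^{|G|-1}w$ goes
  from $v$ to $u$ and has label $a^{-1}$. So every undirected walk can be
  replaced by a walk with the same ends and label. It follows that there are
  walks with every label between any two vertices, and Lemma~\ref{lem-walk}
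  applies.
\end{proof}

We now apply Graham's normalization~\cite{Graham} to $\Gamma_J$, as is done for
the Graham--Houghton graph in~\cite[Section 2.2]{DMW}. Let $C_1,\ldots,C_c$ be
the weak components of $\Gamma_J$. Choose a root $v_k$ and a spanning tree in
each $C_k$, and for $v\in C_k$ let $q_v$ be the label of the undirected path in
the tree from $v_k$ to $v$. The \textit{normalized label} of an arc $u\to v$
with label $a$ is $q_uaq_v^{-1}$. The group $G_k$ at $v_k$ is generated by the
normalized labels of the arcs in $C_k$: the elements $q_v$ cancel along any
closed undirected walk at $v_k$, and each normalized label is the label of such
a walk.

\begin{thm}\label{thm-formula}
  The relative rank $\rank(S:A)$ is the sum over all $\J$-classes of the
  numbers
  $$r(J)=\begin{cases}
    0 & \text{if } J\subseteq W_J,\\
    1 & \text{if } J\not\subseteq W_J \text{ and } J \text{ is not regular},\\
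    \max\{\alpha,\ \omega,\ c-1+\sigma(G;G_1,\ldots,G_c)\}
      & \text{if } J\not\subseteq W_J \text{ and } J \text{ is regular},
  \end{cases}$$
  where $\alpha$, $\omega$, and $c$ are the numbers of sources, sinks, and weak
  components of $\Gamma_J$.
\end{thm}
\begin{proof}
  By Lemma~\ref{lem-local} and Proposition~\ref{prop-nonregular}, only the third
  case needs proof. Write $\sigma=\sigma(G;G_1,\ldots,G_c)$ and
  $r=\max\{\alpha,\omega,c-1+\sigma\}$.

  Suppose that $c-1+d$ labelled arcs are added to $\Gamma_J$, making it weakly
  connected. Some $c-1$ of them extend the chosen trees to a spanning tree. Let
  $g_k$ be the label of the undirected path in this tree from $v_1$ to $v_k$, so
  that $g_1=1$. The path from $v_1$ to $v\in C_k$ has label $g_kq_v$. Normalizing
  with respect to the new tree shows that the group at $v_1$ is
  \begin{equation}\label{eq-group}
    \genset{g_1G_1g_1^{-1},\ldots,g_cG_cg_c^{-1},x_1,\ldots,x_d},
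  \end{equation}
  where $x_1,\ldots,x_d$ are the normalized labels of the $d$ added arcs outside
  the tree.

  ($r(J)\geq r$) Let $Y$ complete $J$. Then $Y\neq\varnothing$, and
  $\Gamma_J(Y)$ is strongly connected by Proposition~\ref{prop-criterion}. If
  $\Gamma_J$ is strongly connected, then $\alpha=\omega=1$. If it is not, then an
  added arc enters each source and an added arc leaves each sink. In both cases
  $|Y|\geq\max\{\alpha,\omega\}\geq c$. Thus $d=|Y|-c+1$ is positive. Since the
  group~\eqref{eq-group} is $G$, it follows that $d\geq\sigma$.

  ($r(J)\leq r$) By Proposition~\ref{prop-ET}, at most $\max\{\alpha,\omega\}$
  new arcs make $\Gamma_J$ strongly connected. Because of the arcs of type (A1),
  every sink contains a vertex in $I$ and every source contains a vertex in
  $\Lambda$. So for each new arc $u\to v$ there are walks in $\Gamma_J$ from $u$
  to some $i\in I$ and from some $\lambda\in\Lambda$ to $v$. Replacing $u\to v$
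  by $i\to\lambda$ preserves strong connectivity. After making these
  replacements, add arbitrary arcs from $I$ to $\Lambda$ until there are $r$ new
  arcs, and choose $c-1$ of them to extend the trees to a spanning tree.

  Let $d=r-c+1\geq\sigma$. There are $g_1,\ldots,g_c,x_1,\ldots,x_d$ for
  which~\eqref{eq-group} is $G$, and after conjugating we may take $g_1=1$.
  Assign $x=1$ to the new arcs in the tree, and $x=x_1,\ldots,x_d$ to the
  others. Give a new arc $i\to\lambda$, with $i\in C_k$ and $\lambda\in C_l$, the
  label
  \begin{equation}\label{eq-label}
    (g_kq_i)^{-1}\,x\,(g_lq_\lambda).
  \end{equation}
  The path in the tree from $v_1$ to $v_k$ then has label $g_k$, and the
  normalized label of each new arc is the element $x$ assigned to it. So the
  group at $v_1$ is $G$. By Proposition~\ref{prop-criterion}, the at most $r$
  elements of $J$ given by the new arcs complete $J$.
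\end{proof}

If $S_{>J}$ and $A$ are empty, then $\Gamma_J$ has only arcs of type (A1), and
so $\alpha=|\Lambda|$ and $\omega=|I|$. In this case we recover the regular case
of Gray's formula~\cite{Gray14}.

\begin{ex}
  Let $c\geq2$ and $m\geq1$, and let $G=V\rtimes\genset{\tau}$, where $V$ is
  elementary abelian of order $3^m$ and the involution $\tau$ acts by inversion.
  Let $S$ consist of the following $c\times c$ matrices over $G\cup\{0\}$: the
  diagonal matrices with diagonal entries in $\genset{\tau}$, and the matrices
  with at most one non-zero entry. Take $A=\varnothing$.

  The group of units is elementary abelian of order $2^c$, and contributes $c$
  to the rank. The zero contributes nothing. The remaining matrices form a
  regular $\J$-class $J$. Each of the $c$ weak components of $\Gamma_J$ consists
  of one arc of type (A1), with loops labelled $1$ and $\tau$ at both ends. Hence
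  $\alpha=\omega=c$, and $G_k=\genset{\tau}$ for all $k$.

  Every subgroup of $V$ is normal in $G$, and the conjugates of $\tau$ are the
  elements of $V\tau$. So $c$ conjugates of $\tau$ and $d$ further elements can
  generate $G$ if and only if $c-1+d\geq m$. Thus $\sigma=\max\{1,m-c+1\}$,
  $r(J)=\max\{c,m\}$, and $S$ has rank $c+\max\{c,m\}$. By comparison, the
  principal factor of $J$ has rank $c+m$ on its own.
\end{ex}

\subsection{The algorithm}

The proof of Theorem~\ref{thm-formula} is constructive, and
Algorithm~\ref{alg-main} follows it. By that theorem and Lemma~\ref{lem-local},
the set returned has least possible size.

\begin{algorithm}
  \caption{A minimum generating set of a finite semigroup}\label{alg-main}
  \begin{algorithmic}[1]
    \item[\textbf{Input:}] a finite semigroup $S$ and a subset $A$.
    \item[\textbf{Output:}] a set $X$ of least size with $\genset{A\cup X}=S$.
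    \State $X:=\varnothing$
    \For{each $\J$-class $J$ with $J\not\subseteq W_J$}
      \If{$J$ is not regular}
        \State add any one element of $J$ to $X$
        \Comment{Proposition~\ref{prop-nonregular}}
      \Else
        \State identify $J$ with $I\times G\times\Lambda$, and construct
        $\Gamma_J$
        \State normalize $\Gamma_J$, obtaining the $q_v$ and $G_1,\ldots,G_c$
        \State find $\sigma(G;G_1,\ldots,G_c)$ and a generating configuration
        \Comment{Algorithm~\ref{alg-groups}}
        \State find $r(J)$ arcs from $I$ to $\Lambda$ making $\Gamma_J$ strongly
        connected
        \Comment{Proposition~\ref{prop-ET}}
        \State label these arcs using~\eqref{eq-label}, and add the
        corresponding elements of $J$ to $X$
      \EndIf
    \EndFor
    \State \Return $X$
  \end{algorithmic}
\end{algorithm}

\subsection{Generating sets of idempotents}

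For idempotent generators the group plays no part, and only the directed cuts of
the digraphs $\Gamma_J$ matter.

\begin{proof}[Proof of Theorem~\ref{thm-idem}]
  Take $A=\varnothing$. By Lemma~\ref{lem-local}, every $\J$-class is completed
  by its idempotents, and it suffices to find a smallest completing set of
  idempotents in each regular $\J$-class $J$.

  The idempotents of $J$ are the elements $(i,p_{\lambda,i}^{-1},\lambda)$, and
  they correspond to the arcs of type (A1). Adding an idempotent to $\Gamma_J$
  adds the reverse of the corresponding arc, with the inverse label. This changes
  neither the weak components nor the groups. So $\Gamma_J$ is weakly connected
  with group $G$, by Proposition~\ref{prop-criterion}. By the same proposition,
  a set of idempotents completes $J$ if and only if the corresponding arcs of
  type (A1) meet every directed cut of $\Gamma_J$.

  Give the arcs of type (A1) cost $1$, and all other arcs cost $|S|+1$. There are
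  at most $|S|$ arcs of type (A1), and together they meet every directed cut.
  So a set of least cost meeting every directed cut uses no other arcs. By
  Proposition~\ref{prop-LY}, a smallest completing set of idempotents $Y_J$ can
  be found in polynomial time. Moreover, there are $|Y_J|$ directed cuts no two
  of which share an arc of type (A1).

  Let one of these cuts consist of the arcs entering $U$, and let
  $$M_U=S\setminus\set{(i,g,\lambda)\in J}{i\in U,\ \lambda\notin U}.$$
  No arc of $\Gamma_J(M_U\cap J)$ leaves $U$. If $x,y\in M_U$ and $xy\in J$, then
  $x,y\in S_{>J}\cup(M_U\cap J)$, and so $xy\in M_U$ by Lemma~\ref{lem-walk}.
  Hence $M_U$ is a subsemigroup. The idempotents outside it correspond to the
  arcs of type (A1) in the cut, and so it is proper. Enlarge each $M_U$ to a
  maximal subsemigroup. As $J$ varies, this gives $\sum_J|Y_J|$ maximal
  subsemigroups, and no idempotent lies outside two of them. They are distinct,
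  because each omits some idempotent.

  Conversely, a generating set of idempotents has an element outside each member
  of any such family, and these elements are distinct.
\end{proof}

\section{Complexity analysis}\label{section-complexity}

It remains to check that the two algorithms run in polynomial time.

\begin{proof}[Proof of Theorem~\ref{thm-groups}]
  A minimal normal subgroup is the normal closure of a single element, and so a
  chief series can be found from the multiplication table in polynomial time. It
  has at most $\log_2|G|$ factors, and Algorithm~\ref{alg-groups} stops with
  $d\leq\max\{1,\log_2|G|\}$. At an abelian factor it tests at most
  $1+(c+d)|G|$ configurations. At a non-abelian factor it computes the
  centralizers $C_N(H_i)$ and their transversals in $N$, and tests at most
  $|G|^{42}$ configurations. Each test consists of computing the subgroup
  generated by a given subset, which takes polynomial time.
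\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
  Green's relations, the order of the $\J$-classes, and the sets $W_J$ are found
  from the table by reachability and closure computations. The usual proof of
  the Rees Theorem~\cite{Howie} constructs the identification of a regular
  $\J$-class with $I\times G\times\Lambda$ in polynomial time. We have
  $|I||G||\Lambda|\leq|S|$, and $\Gamma_J$ has $O(|S|^2)$ arcs. Its components,
  spanning trees, and the groups $G_k$ are therefore found in polynomial time.
  The remaining steps of Algorithm~\ref{alg-main} are covered by
  Theorem~\ref{thm-groups} and Proposition~\ref{prop-ET}.
\end{proof}

We have not tried to reduce the exponent $42$, and the algorithms have not been
implemented. This exponent, and the classification of finite simple groups, are
needed only for non-abelian chief factors. Neither is involved in
Theorem~\ref{thm-formula}, in Theorem~\ref{thm-idem}, or in
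Theorem~\ref{thm-main} for semigroups whose subgroups are soluble. If $S$ is
given by generating transformations, then its table can be built first. The
running time is then polynomial in $|S|$ and the length of the input, although
$|S|$ may be exponential in the degree.

Finally, it matters that the generators may be chosen anywhere in $S$. Let
$m\geq2$, and consider the Brandt semigroup over the trivial group, whose
non-zero elements are the pairs $(i,j)$ with $1\leq i,j\leq m$. A set of such
pairs generates the semigroup if and only if it is the arc set of a strongly
connected digraph on $\{1,\ldots,m\}$. It therefore contains a generating set of
size $m$ if and only if this digraph has a Hamiltonian cycle. So finding a
smallest generating subset of a \textit{given} generating set is NP-hard.

\end{document}
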